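\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Question}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\h}{\hookrightarrow_h}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title{Asymptotic dimension and exactness of Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a sufficiently deep Dehn filling $\bar G$ of a countable group $G$ along hyperbolically embedded subgroups $H_i$ satisfies $\asdim\bar G\le\max\{\asdim G+1,\asdim H_i/N_i\}$. Exactness, coarse embeddability into Hilbert space and finite decomposition complexity also pass from $G$ and the groups $H_i/N_i$ to $\bar G$. No further structure is assumed on $G$. The proof uses the projections underlying Balasubramanya's actions on quasi-trees. As an application, every countable exact group embeds in an exact simple quotient of any given countable exact acylindrically hyperbolic group.
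\end{abstract}

\section{Introduction}

Given subgroups $H_1,\dots,H_m$ of a group $G$ and normal subgroups $N_i\lhd H_i$, the associated \emph{Dehn filling} is
$$\bar G=G/\ncl{N_1\cup\dots\cup N_m}.$$
A statement holds for \emph{sufficiently deep} fillings if it holds whenever the $N_i$ avoid a certain finite subset of $G\setminus\{1\}$. Dahmani, Guirardel and Osin \cite{DGO} showed that deep fillings are well behaved when the $H_i$ are hyperbolically embedded, and that acylindrically hyperbolic groups have many such subgroups. This has become the basic method of producing quotients of mapping class groups, of $Out(F_n)$, and of acylindrically hyperbolic groups in general. We address the following.

\begin{prob}
Which large-scale properties of a group survive a deep Dehn filling?
\end{prob}

We have in mind finite asymptotic dimension, finite decomposition complexity, exactness (equivalently, Yu's property A) and coarse embeddability into Hilbert space. Each of these implies the next, and the last implies the Novikov conjecture. None of them passes to arbitrary quotients.

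Two cases were understood. If $G$ is hyperbolic relative to the $H_i$, then $\bar G$ is hyperbolic relative to the $H_i/N_i$ and inherits all four properties from them \cite{Osi05,Oza,DG,RR}. Behrstock, Hagen and Sisto \cite{BHS} showed that suitable fillings of hierarchically hyperbolic groups are relatively hierarchically hyperbolic, and deduced bounds on their asymptotic dimension. Both arguments pass to the quotient a structure which describes all of its geometry. A general acylindrically hyperbolic group has no such structure. Our main result shows that none is needed.

\begin{thm}\label{main}
Let $G$ be a countable group and let $\{H_1,\dots,H_m\}$ be hyperbolically embedded in $G$. Every sufficiently deep Dehn filling $\bar G$ has the following properties.
\begin{itemize}
\item[(a)] $\asdim\bar G\le\max_i\{\asdim G+1,\ \asdim H_i/N_i\}$.
\item[(b)] $\asdim G\le\max_i\{\asdim\bar G+1,\ \asdim H_i\}$.
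\item[(c)] Let $\PP$ be exactness, coarse embeddability into Hilbert space, or finite decomposition complexity. If all $H_i$ and all $H_i/N_i$ have $\PP$, then $\bar G$ has $\PP$ if and only if $G$ does.
\end{itemize}
\end{thm}

In particular, killing a suitable power of a loxodromic WPD element changes the asymptotic dimension by at most one. The term $+1$ in (a) is necessary: the group $\langle a,b\mid[a,b]^n\rangle$, $n\ge2$, is a cocompact Fuchsian group and has dimension $2$.

The starting point of the proof is Balasubramanya's theorem that acylindrically hyperbolic groups act acylindrically on quasi-trees \cite{Bal}. She obtains it by showing that cosets of hyperbolically embedded subgroups satisfy the projection axioms of \cite{BBF}. We consider the set $B\subset G$ of elements all of whose projections are small. This one set embeds coarsely in every deep filling, and we show that the filling is assembled in a tree-like pattern from copies of $B$ and of the groups $H_i/N_i$ (see Theorem \ref{core}).

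The first application adds control of dimension to the SQ-universality theorem of \cite{DGO}.

\begin{cor}\label{sq}
Let $G$ be a countable acylindrically hyperbolic group. Every finitely generated group $A$ embeds in an acylindrically hyperbolic quotient of $G$ of asymptotic dimension at most $\max\{\asdim G+1,\asdim A\}$. In particular, every integer $d>\asdim G$ is the asymptotic dimension of a quotient of $G$.
\end{cor}

The second requires infinitely many fillings. Exactness is not in general preserved by direct limits of quotients, and we use a random choice of fundamental domain to carry it to the limit.

\begin{thm}\label{simple}
Let $G$ and $A$ be countable exact groups, with $G$ acylindrically hyperbolic. Then $G$ has an infinite simple exact quotient containing $A$. The same holds with coarse embeddability into Hilbert space in place of exactness.
\end{thm}

This applies to acylindrically hyperbolic mapping class groups, which have finite asymptotic dimension \cite{BBF}, and to $Out(F_n)$ for $n\ge2$, which is exact \cite{BGH}. Taking $G$ hyperbolic with property (T), we see that every countable exact group embeds in a finitely generated simple exact group with property (T).

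For cohomological dimension, results of this kind are due to Petrosyan and Sun \cite{PS} and to Fournier-Facio and Sun \cite{FS}. Since our bound may grow by one with each filling, we do not obtain simple quotients of finite asymptotic dimension. Whether these exist whenever $\asdim G<\infty$ is left open.

\section{Preliminaries}

All groups are countable and carry proper left-invariant integer-valued metrics.

\subsection{Hyperbolically embedded subgroups}

We refer to \cite{DGO} for the definition of the relation $\{H_1,\dots,H_m\}\h G$. It passes to subcollections and is transitive \cite[Remark 4.26, Proposition 4.35]{DGO}. A group is acylindrically hyperbolic if and only if it has a proper infinite hyperbolically embedded subgroup \cite{Osi16}. The following is used only in the applications.

\begin{thm}[{\cite[Theorems 6.14 and 7.19]{DGO}}]\label{dgo}
\begin{itemize}
\item[(a)] An acylindrically hyperbolic group $G$ has a maximal finite normal subgroup, which lies in every infinite hyperbolically embedded subgroup. If it is trivial, then $G$ has hyperbolically embedded free subgroups of every finite rank.
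\item[(b)] If $\{H_i\}\h G$, then for sufficiently deep fillings the groups $H_i/N_i$ embed in $\bar G$ and $\{H_i/N_i\}\h\bar G$.
\end{itemize}
\end{thm}

\subsection{Coarse properties}\label{coarse}

Subsets of a metric space are \emph{$R$-disjoint} if points of different subsets are more than $R$ apart. The \emph{$r$-components} of a set are its maximal subsets connected by chains with steps of length at most $r$. We have $\asdim X\le n$ if, for every $r$, the space $X$ is a union of $n+1$ sets with uniformly bounded $r$-components.

Let $\PP$ be one of the properties $\asdim\le n$, exactness, coarse embeddability, or finite decomposition complexity. A family of spaces is said to have $\PP$ if it does so uniformly. We use the following standard facts \cite{BD,DG,GTY}; see \cite{Gue} for a treatment in terms of families.
\begin{itemize}
\item[(F1)] $\PP$ is preserved by subspaces, uniform coarse equivalences and finite unions.
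\item[(F2)] Suppose each space $X$ in a family is written as $\bigcup_iX_i$, and the family of all the $X_i$ has $\PP$. Suppose that for every $R$ there are subsets $X(R)\subset X$, forming a family with $\PP$, such that the sets $X_i\setminus X(R)$ are $R$-disjoint. Then the original family has $\PP$.
\item[(F3)] Let $\PP$ be one of the last three properties. If, for every $R$, a space is covered by two $R$-disjoint families which have $\PP$, then it has $\PP$.
\end{itemize}

We also need a single-scale form of Dranishnikov's partition theorem \cite{Dra}. As our spaces are not geodesic, we give a proof.

\begin{lem}\label{partition}
Let $n,r\ge1$. Let a space $\Omega$ with integer-valued metric be partitioned into pieces which have $\asdim\le n$ uniformly. Let $U$ be the set of points within $(2n+2)r$ of a piece other than their own. If $U$ is a union of $n$ sets with uniformly bounded $r$-components, then $\Omega$ is a union of $n+1$ such sets.
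\end{lem}

\begin{proof}
Write $U=U_1\cup\dots\cup U_n$, with $r$-components of diameter at most $d$. Write $\Omega\setminus U=E_0\cup\dots\cup E_n$ so that the intersections of the $E_i$ with the pieces have uniformly bounded $(d+2r)$-components. Let $e(x)$ be the distance from $x$ to the complement of its piece, and put
$$O_i=U_i\cap\{e\le2ir\},\qquad I_i=U_{i+1}\cap\{e>2(i+1)r\},$$
with $O_0=I_n=\emptyset$. The sets $O_i\cup I_i\cup E_i$, $0\le i\le n$, cover $\Omega$.

On $I_i\cup E_i$ we have $e>2(i+1)r$. So a point within $r$ of $x\in I_i\cup E_i$ lies in the same piece as $x$, and not in $O_i$. Thus an $r$-component of the $i$-th set lies either in $O_i$, or in $I_i\cup E_i$ and in a single piece. In the second case, consecutive visits of an $r$-chain to $E_i$ are at most $d+2r$ apart. In both cases the component has uniformly bounded diameter.
\end{proof}

\subsection{Projections to cosets}\label{proj}

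Let $\{H_1,\dots,H_m\}\h G$. To make cosets of different subgroups disjoint, we work in $V=G\times\{1,\dots,m\}$, on which $G$ acts freely. Fix a proper $G$-invariant integer-valued metric $\rho$ on $V$, and put $v_i=(1,i)$. By a \emph{coset} we mean a set $gH_i\times\{i\}$.

Balasubramanya \cite[Sections 2.3 and 3.2]{Bal} constructs a proper left-invariant metric on each $H_i$, and hence a metric $\rho_Y$ on each coset $Y$. She proves that nearest point projections between cosets, measured in these metrics, satisfy the axioms of \cite{BBF}. By \cite[Theorem 4.1 and Lemma 4.13]{BBFS}, such projections can be modified equivariantly so that the Behrstock inequality becomes an equality of sets.

We thus have non-empty sets $\pi_Y(Z)\subset Y$, defined $G$-equivariantly for cosets $Y\ne Z$. For a point $x$, put $\pi_Y(x)=\{x\}$ if $x\in Y$, and $\pi_Y(x)=\pi_Y(Z)$ if $x\in Z\ne Y$. Write $d_Y(A,A')$ for the $\rho_Y$-diameter of $\pi_Y(A)\cup\pi_Y(A')$. There is $\theta>0$ such that the following hold, where $Y\neq Z$ are cosets and $A$ is a point or a coset for which the projections are defined.
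\begin{itemize}
\item[(P1)] $d_Y(A,A)\le\theta$.
\item[(P2)] If $d_Y(A,Z)>\theta$, then $\pi_Z(A)=\pi_Z(Y)$.
\item[(P3)] For $x,y\in V$, only finitely many cosets $W$ satisfy $d_W(x,y)>\theta$.
\end{itemize}
The statements for points follow from those for cosets. Note that (P2) holds by definition if $A\in Y$, and is vacuous if $A\in Z$.

Enlarge $\theta$ so that $d_W(v_i,v_j)\le\theta$ for all $W,i,j$. Set $\kappa=3\theta$, and let $[A,A']$ be the set of cosets $W\ne A,A'$ with $d_W(A,A')>\kappa$. The next lemma is essentially contained in \cite[Sections 2 and 3]{BBFS}.

\begin{lem}\label{order}
Let $x,y,z\in V$.
\begin{itemize}
\item[(a)] Suppose $d_Y(x,y)>2\theta$. Then $\pi_W(Y)\in\{\pi_W(x),\pi_W(y)\}$ for all $W\ne Y$. Consequently $[x,y]\setminus\{Y\}=[x,Y]\sqcup[Y,y]$, with $\pi_W(Y)=\pi_W(y)$ for $W\in[x,Y]$ and $\pi_W(Y)=\pi_W(x)$ for $W\in[Y,y]$.
\item[(b)] Setting $W<Y$ when $W\in[x,Y]$ defines a linear order on $[x,y]$. Exchanging $x$ and $y$ reverses it.
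\item[(c)] If $W<Y$ in $[x,y]$ and $\pi_W(z)\ne\pi_W(y)$, then $d_Y(x,z)\le\theta<d_Y(y,z)$.
\item[(d)] All but at most two $W\in[x,y]$ satisfy $\pi_W(z)\in\{\pi_W(x),\pi_W(y)\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) One of $d_Y(x,W)$ and $d_Y(y,W)$ exceeds $\theta$, so (P2) applies.

(b) Let $W\neq Y$ lie in $[x,y]$. If $W\in[x,Y]$, then $\pi_Y(W)=\pi_Y(x)$ by (P2), so $Y\notin[x,W]$. Otherwise $W\in[Y,y]$, so $\pi_Y(W)=\pi_Y(y)$ and $Y\in[x,W]$. For transitivity, take $p\in\pi_Y(x)$. Then $[x,p]=[x,Y]$, and (a) gives $[x,W]\subset[x,Y]$ for every $W\in[x,Y]$.

(c) Since $\pi_W(z)\ne\pi_W(Y)$, (P2) gives $d_Y(W,z)\le\theta$. Now use $\pi_Y(W)=\pi_Y(x)$.

(d) If $W_1<W_2<W_3$ were exceptions, then (c) would give both $d_{W_2}(x,z)\le\theta$ and $d_{W_2}(y,z)\le\theta$.
\end{proof}

\section{Proof of the main result}

Call a filling \emph{deep} if every non-trivial element of each $N_i$ has length greater than $12\kappa$ in the metric on $H_i$ from Section \ref{proj}. This excludes finitely many elements. Let
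$$\widetilde B=\{v\in V\mid d_W(v_1,v)\le3\kappa\text{ for all }W\},$$
and let $B$ be the image of $\widetilde B$ under the projection $V\to G$.

\begin{thm}\label{core}
For every deep filling $\bar G$, the following hold.
\begin{itemize}
\item[(a)] The quotient map restricts to a coarse embedding $B\to\bar G$.
\item[(b)] $\asdim\bar G\le\max_i\{\asdim B+1,\ \asdim H_i/N_i\}$.
\item[(c)] If $B$ and all $H_i/N_i$ are exact, are coarsely embeddable, or have finite decomposition complexity, then the same is true of $\bar G$.
\end{itemize}
\end{thm}

The set $B$ does not depend on the filling, and the trivial filling $\bar G=G$ is deep. Applying Theorem \ref{core} to both $G$ and $\bar G$ therefore gives Theorem \ref{main}.

\subsection{Outline of the proof}

Let $K$ be the kernel of $G\to\bar G$, and define a pseudo-metric on $V$ by $\bar\rho(x,y)=\min_{k\in K}\rho(x,ky)$.

\medskip\noindent\textbf{Step 1:} We construct a strict fundamental domain $\Omega\subset V$ for $K$. The space $(\Omega,\bar\rho)$ is coarsely equivalent to $\bar G$.

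\medskip\noindent\textbf{Step 2:} Points of $\Omega$ which are $\bar\rho$-close may be far apart in $V$. We show that one of them can be moved close to the other by an element of $K$, while keeping track of its large projections.

\medskip\noindent\textbf{Step 3:} We divide $\Omega$ into nested cones. Cones of equal height diverge from one another, and the boundary of each cone lies near a copy of $B$. The results of Section \ref{coarse} then apply.

\subsection{A fundamental domain}\label{domain}

For $Y=gH_i\times\{i\}$, put $N_Y=gN_ig^{-1}$. These groups generate $K$. A non-trivial $h\in N_Y$ moves each point of $Y$ by more than $12\kappa$ in the metric $\rho_Y$, so
\begin{equation}\label{spin}
d_Y(x,y)+d_Y(x,hy)>12\kappa\qquad(x,y\in V).
\end{equation}
Thus the $N_Y$ form a spinning family in the sense of \cite{CMM}. The shortening and ping-pong arguments below are related to those of \cite{CMM,CM,BDD}. Put
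$$\bar d_Y(x,y)=\min_{h\in N_Y}d_Y(x,hy).$$

Fix an arbitrary base point $o\in V$. If $Y\in[o,x]$ and $h\in N_Y$, we call the passage from $x$ to $hx$ a \emph{rotation at $Y$}. It is \emph{mild} if $Y\in[o,hx]$. Define
$$f(x)=\sum_W\varphi(d_W(o,x)),\qquad\varphi(t)=\min\{\max\{t-\kappa,0\},3\kappa\}.$$

\begin{lem}\label{rot}
Let $Y\in[o,x]$ and $h\in N_Y$.
\begin{itemize}
\item[(a)] If the rotation is mild, then $[o,hx]$ consists of $[o,Y]$, $Y$ and $h[Y,x]$, in this order. For $W\in[o,Y]$ we have $\pi_W(hx)=\pi_W(x)$. For $W\in[Y,x]$ we have $\pi_{hW}(o)=h\pi_W(o)$ and $\pi_{hW}(hx)=h\pi_W(x)$.
\item[(b)] If the rotation is not mild, then $f(hx)\le f(x)-\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Apply Lemma \ref{order}(a) to the pairs $(o,x)$ and $(o,hx)$, noting that $[Y,hx]=h[Y,x]$. For instance, $\pi_{hW}(o)=\pi_{hW}(Y)=h\pi_W(Y)=h\pi_W(o)$ for $W\in[Y,x]$.

(b) By (\ref{spin}), the coset $Y$ contributes $3\kappa$ to $f(x)$. It contributes nothing to $f(hx)$. For $W\ne Y$ put $a_W=d_W(o,Y)$ and $b_W=d_W(Y,hx)$. Lemma \ref{order}(a) and equivariance give
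$$\sum_{W\ne Y}\big(\varphi(a_W)+\varphi(b_W)\big)=f(x)-3\kappa.$$
By Lemma \ref{order}(d) with $z\in Y$, we have $d_W(o,hx)\in\{a_W,b_W\}$ for all but two $W\in[o,hx]$. For the exceptions we use $\varphi(a+b)\le\varphi(a)+\varphi(b)+\kappa$. Hence $f(hx)\le f(x)-3\kappa+2\kappa$.
\end{proof}

The group $N_Y$ acts freely on the collection of non-empty subsets $a\subset Y$ of $\rho_Y$-diameter at most $\theta$. A transversal $T_Y$ for this action is \emph{admissible} if it contains every $a$ with $\diam_{\rho_Y}(a\cup\pi_Y(o))\le4\kappa$. It is \emph{minimal} if each of its members minimizes this diameter in its orbit. Minimal transversals are admissible by (\ref{spin}).

Choose an admissible $T_Y$ for every $Y$. A point $x$ is \emph{reduced} if $\pi_W(x)\in T_W$ for all $W$. A coset $Y$ is \emph{reduced} if $\pi_W(Y)\in T_W$ for all $W\ne Y$. Let $\Omega$ be the set of reduced points. If $x\in\Omega$, then every coset in $[o,x]$ is reduced, by Lemma \ref{order}(a). If $Y$ is reduced, then $\pi_Y(o)\subset\Omega$.

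\begin{prop}\label{fund}
Every $K$-orbit in $V$ meets $\Omega$ exactly once. If $k\in K$ and both $Y$ and $kY$ are reduced, then $k\in N_Y$.
\end{prop}

\begin{proof}
Suppose $x\notin\Omega$. Every $Y$ with $\pi_Y(x)\notin T_Y$ satisfies $d_Y(o,x)>4\kappa$. Let $Y$ be the least such coset in $[o,x]$; it is reduced by Lemma \ref{order}(a). Rotate at $Y$ so as to bring $\pi_Y(x)$ into $T_Y$.

If this rotation is mild, then it does not increase $f$, it preserves $|[o,x]|$, and the first failure, if any remains, occurs at a later position. Otherwise $f$ drops by at least $\kappa$. So this \emph{reduction process} terminates.

Let $K_0$ be generated by the $N_Y$ with $Y$ reduced. We have shown that $K_0\Omega=V$. A coset containing a reduced point is reduced, so every coset is a $K_0$-translate of a reduced one. Hence $K_0=K$.

For reduced $Y$, let $P_Y=\{x\mid\pi_Y(x)\notin T_Y\}$. These sets are pairwise disjoint. Indeed, if $x\in P_Y\cap P_Z$ and $Y<Z$ in $[o,x]$, then $\pi_Y(x)=\pi_Y(Z)\in T_Y$, a contradiction. Non-trivial elements of $N_Y$ map $V\setminus P_Y$ into $P_Y$. By ping-pong, each non-trivial element of $K$ maps $\Omega$ into some $P_Y$. This proves the first assertion.

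For the second, take $p\in\pi_Y(o)$ and choose $h\in N_{kY}$ with $\{hkp\}\in T_{kY}$. Then $p$ and $hkp$ are both reduced, so $hk=1$. Thus $k$ stabilizes $kY$, whence $kY=Y$ and $k\in N_Y$.
\end{proof}

In particular $K\cap H_i=N_i$. So the cosets, with the pseudo-metric $\bar\rho$, are uniformly coarsely equivalent to the groups $H_i/N_i$.

Call the pair $(o,x)$ \emph{taut} if $\bar d_Y(o,x)>\kappa$ for all $Y\in[o,x]$. Every rotation of a taut pair is mild, and by Lemma \ref{rot}(a) the result is again taut. The reduction process therefore gives the following.

\begin{cor}\label{taut}
Let $(o,x')$ be taut, let $x$ be the reduced point of $Kx'$, and write $[o,x]=\{Y_1<\dots<Y_\ell\}$. Then $x=h_\ell\cdots h_1x'$, where the $h_j\in N_{Y_j}$ are successive mild rotations, possibly trivial. Moreover $[o,x']=\{Y_1'<\dots<Y_\ell'\}$, and $Y_j'$, $\pi_{Y_j'}(o)$, $\pi_{Y_j'}(x')$ are $K$-translates of $Y_j$, $\pi_{Y_j}(o)$, $\pi_{Y_j}(x)$ respectively.
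\end{cor}

\subsection{Lifting pairs of points}

Until Section \ref{appl}, all transversals are minimal. Thus $d_W(o,x)=\bar d_W(o,x)$ for all $x\in\Omega$ and all $W$.

Call a pair $(x,y)$ \emph{tight} if $d_W(x,y)\le\bar d_W(x,y)+2\kappa$ for all $W$. A tight pair is taut. Indeed, if $\bar d_W(x,y)\le\kappa$, then $d_W(x,y)\le3\kappa$, and (\ref{spin}) forces $d_W(x,y)=\bar d_W(x,y)$.

\begin{lem}\label{tight}
For all $x,y\in V$, the set of $y'\in Ky$ with $(x,y')$ tight is finite and non-empty. For every $R$ there is $R'$ such that every tight pair at $\bar\rho$-distance at most $R$ is at $\rho$-distance at most $R'$.
\end{lem}

\begin{proof}
Apply Section \ref{domain} with base point $x$. Let $y_0$ be the reduced point of $Ky$; then $(x,y_0)$ is tight. If $(x,y')$ is tight, Corollary \ref{taut} gives $y_0=h_\ell\cdots h_1y'$, where $h_j\in N_{Y_j}$ and $Y_j$ is the $j$-th coset of $[x,y_0]$.

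By Lemma \ref{rot}(a), the values of $d_W(x,y')$ and $\bar d_W(x,y')$ at the $j$-th coset $W$ of $[x,y']$ are $d_{Y_j}(x,h_j^{-1}y_0)$ and $d_{Y_j}(x,y_0)$. They differ by at most $2\kappa$. Since $\rho_{Y_j}$ is proper, there are finitely many possibilities for each $h_j$.

The last assertion follows because the pairs $(x,Ky)$ with $\bar\rho(x,y)\le R$ form finitely many $G$-orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}(a)]
If $x,y\in\widetilde B$, then $d_W(x,y)\le6\kappa$ for all $W$. By (\ref{spin}), $d_W(x,y)=\bar d_W(x,y)$, so $(x,y)$ is tight. Now use Lemma \ref{tight} and $\bar\rho\le\rho$.
\end{proof}

\begin{lem}\label{lift}
For all $x,y\in\Omega$ there is $y'\in Ky$ such that $(x,y')$ is tight and $(o,y')$ is taut.
\end{lem}

\begin{proof}
Among the $y'\in Ky$ with $(x,y')$ tight, choose one minimizing $f(y')$. Suppose $(o,y')$ is not taut. Then there are $W\in[o,y']$ and $1\ne h\in N_W$ with $d_W(o,hy')\le\kappa$. By Lemma \ref{rot}(b), $f(hy')<f(y')$. We reach a contradiction by showing that $(x,hy')$ is tight.

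Put $a=d_W(o,x)=\bar d_W(o,x)$. The triangle inequality gives
$$a-\kappa\le\bar d_W(x,y')\le d_W(x,hy')\le a+\kappa.$$
If $a\le2\kappa$, then $d_W(x,y')\le5\kappa$ by tightness. Then $d_W(o,y')\le7\kappa$, contrary to (\ref{spin}). Hence $a>2\kappa$ and $\bar d_W(x,y')>\kappa$.

So $h$ is a mild rotation with respect to the base point $x$. By Lemma \ref{rot}(a), the pair $(x,hy')$ satisfies the tightness inequality at all cosets other than $W$. The displayed inequalities give it at $W$.
\end{proof}

\subsection{Cones}

The \emph{level} of $x\in\Omega$ is $\ell(x)=|[o,x]|$. For a reduced coset $Y$, define its \emph{height} and its \emph{cone} by
$$\hgt(Y)=|[o,Y]|+1,\qquad C(Y)=\{x\in\Omega\mid Y\in[o,x]\}.$$
Whenever $Y$ occurs in a set $[o,x]$, it does so in position $\hgt(Y)$. Choose $p_Y\in\pi_Y(o)$. Then $p_Y\in\Omega$ and $[o,p_Y]=[o,Y]$. For $p\in V$, let
$$B(p)=\{v\in V\mid d_W(p,v)\le2\kappa\text{ for all }W\}.$$
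Each $B(p)$ lies in a $G$-translate of $\widetilde B$.

\begin{lem}\label{cones}
There are a constant $c$ and a non-decreasing function $t(R)\ge R$ with the following property. If $x,y\in\Omega$ and $\bar\rho(x,y)\le R$, then $|\ell(x)-\ell(y)|\le t(R)$. If moreover $x\in C(Y)$, then the following hold.
\begin{itemize}
\item[(a)] If $y\in C(Z)$, where $Z\ne Y$ and $\hgt(Z)=\hgt(Y)$, then $\bar\rho(x,p_Y)\le t(R)$ or $\bar\rho(y,p_Z)\le t(R)$.
\item[(b)] If $y\in C(Y)$, then $\bar\rho(x,Y)\le t(R)$, or $\pi_Y(x)\cup\pi_Y(y)$ has $\bar\rho$-diameter at most $c$.
\item[(c)] If $y\notin C(Y)$, then $\bar\rho(x,z)\le t(R)$ for some $z\in\Omega\cap B(p_Y)$ of level $\hgt(Y)$ or $\hgt(Y)-1$.
\end{itemize}
\end{lem}

\begin{proof}
In this proof, ``near'' means at $\rho$-distance bounded in terms of $R$. Take $y'$ as in Lemma \ref{lift}. It is near $x$ by Lemma \ref{tight}, so $(x,y')$ lies in one of finitely many $G$-orbits. Hence (P3) gives:
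\begin{quote}
$(*)$ The number of $W$ with $d_W(x,y')>\theta$ is bounded in terms of $R$. For each of them, $\pi_W(x)$ and $\pi_W(y')$ are near $x$.
\end{quote}
Note also that a bound on $\rho_W$ gives a bound on $\rho$, uniformly in $W$.

By Corollary \ref{taut}, $\ell(y)=|[o,y']|$. Lemma \ref{order}(d) gives $|\ell(x)-\ell(y)|\le|[x,y']|+2$, which is bounded by $(*)$.

For (a) and (b), let $Z'$ be the coset of $[o,y']$ in position $\hgt(Y)$. We claim that $Z'=Y$ unless $\pi_Y(o)$ or $\pi_{Z'}(o)$ is near $x$. If $d_Y(o,y')\le2\theta$, then $d_Y(x,y')>\theta$, and $\pi_Y(o)$ is near $x$ by $(*)$. In the same way, $\pi_{Z'}(o)$ is near $x$ if $d_{Z'}(o,x)\le2\theta$.

Suppose then that both quantities exceed $2\theta$ and that $Z'\ne Y$. If $\pi_Y(Z')=\pi_Y(x)$, then $Y\in[o,Z']$. So $Y$ precedes $Z'$ in $[o,y']$, contrary to the choice of $Z'$. By Lemma \ref{order}(a) we thus have $\pi_Y(Z')=\pi_Y(o)$, and symmetrically $\pi_{Z'}(Y)=\pi_{Z'}(o)$. The first equality gives $d_Y(x,Z')>\theta$. Hence $\pi_{Z'}(x)=\pi_{Z'}(Y)=\pi_{Z'}(o)$, contradicting $d_{Z'}(o,x)>2\theta$. This proves the claim.

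In (a), the coset $Z'$ is a $K$-translate of $Z$, so $Z'\ne Y$ by Proposition \ref{fund}. Since $\pi_{Z'}(o)$ is a $K$-translate of $\pi_Z(o)$, the claim gives the conclusion.

In (b), if $Z'\ne Y$, then the claim bounds $\bar\rho(x,p_Y)$. Suppose $Z'=Y$. If $d_Y(x,y')>\theta$, then $x$ is near $Y$ by $(*)$. Otherwise $\pi_Y(x)\cup\pi_Y(y')$ has $\rho$-diameter at most a constant $c$ independent of $R$, and $\pi_Y(y')$ is a $K$-translate of $\pi_Y(y)$.

In (c), Corollary \ref{taut} and Proposition \ref{fund} give $d_Y(o,y')\le\kappa$. If $d_Y(x,y')>\theta$, then $z=p_Y$ works by $(*)$. Otherwise $d_Y(o,x)\le2\kappa$. Put $z=x$ if $Y$ is the last coset of $[o,x]$, and $z=p_Z$ if $Z$ is the next one. In both cases $Y$ is the last coset of $[o,z]$ and $\pi_Y(z)=\pi_Y(x)$. So $d_Y(p_Y,z)\le2\kappa$, and $d_W(p_Y,z)=d_W(Y,z)\le\kappa$ for $W\ne Y$. Thus $z\in B(p_Y)$.

Finally, in the case $z=p_Z$, we have $\pi_Y(y')\ne\pi_Y(x)$. Lemma \ref{order}(c) gives $d_Z(o,y')\le\theta<d_Z(x,y')$, so $p_Z$ is near $x$ by $(*)$.
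\end{proof}

\subsection{Proof of Theorem \ref{core}}

All distances in this section refer to $\bar\rho$. Let $n=\max_i\{\asdim B+1,\asdim H_i/N_i\}$. For part (b), assume $n<\infty$ and let $\PP$ be the property $\asdim\le n$. For part (c), let $\PP$ be the property in question. In either case the family of cosets has $\PP$, and by part (a) so does the family $\{B(p)\}$.

We add a formal reduced coset $\emptyset$ of height $0$, with $C(\emptyset)=\Omega$. Put
$$C_J(Y)=\{x\in C(Y)\mid\ell(x)\le\hgt(Y)+J\}.$$

\begin{lem}\label{depth}
For each $J\ge0$, the family $\{C_J(Y)\}_Y$ has $\PP$.
\end{lem}

\begin{proof}
We have $C_0(\emptyset)\subset B(o)$. For $Y\ne\emptyset$ and $x\in C_0(Y)$, choose $q(x)\in\pi_Y(x)$. Since $Y$ is last in $[o,x]$, we have $x\in B(q(x))$.

Color $V/K$ with finitely many colors so that distinct points at distance at most $c$ have different colors. Fix a color, and partition the points $x\in C_0(Y)$ for which $Kq(x)$ has this color according to the value of $Kq(x)$. Each part is isometric to a subset of some $B(p)$. By Lemma \ref{cones}(b), the parts become $R$-disjoint after removing the $t(R)$-neighborhood of $Y$. Now (F2) and (F1) prove the case $J=0$.

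For $J\ge1$, the set $C_J(Y)\setminus C_{J-1}(Y)$ is a union of sets $C_0(Z)$, where $\hgt(Z)=\hgt(Y)+J$ and $p_Z\in C_{J-1}(Y)$. By Lemma \ref{cones}(a), these sets become $R$-disjoint after removing the $t(R)$-neighborhood of $C_{J-1}(Y)$. We conclude by induction, (F2) and (F1).
\end{proof}

Fix $R$, and put $t=t(R)$, $t'=t(2t)+1$ and $J=3t'$. Let
$$C^\circ(Y)=\{x\in C(Y)\mid\bar\rho(x,p_Y)>t\},\qquad C^\circ(\emptyset)=\Omega.$$
By Lemma \ref{cones}(a), the sets $C^\circ(Y)$ of any given height are $R$-disjoint. Call $Y$ \emph{marked} if $J$ divides $\hgt(Y)$. Assign each $x\in\Omega$ to the marked $Y$ of greatest height with $x\in C^\circ(Y)$. This partitions $\Omega$ into pieces $D(Y)$.

If $x\in D(Y)$ and $\ell(x)\ge\hgt(Y)+J$, then $x$ is within $t$ of $p_Z$ for some $Z$ of height $\hgt(Y)+J$. Therefore
$$\hgt(Y)\le\ell(x)\le\hgt(Y)+J+t'\qquad(x\in D(Y)).$$
So $D(Y)\subset C_{2J}(Y)$, and the family of pieces has $\PP$ by Lemma \ref{depth}. Also, pieces whose heights differ by at least $2J$ are $R$-disjoint, since their levels differ by more than $t$. Sorting the pieces by the parity of $\hgt(Y)/J$ gives two $R$-disjoint families. Part (c) now follows from (F3).

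For part (b), let $r\ge1$. Put $s=(2n+2)r$ and take $R=2s+r$ above. For marked $Y\ne\emptyset$, let $U(Y)$ be the set of points of $\Omega$ within $s$ of both $C^\circ(Y)$ and $\Omega\setminus C^\circ(Y)$. Any two points in different pieces are separated by some such $C^\circ(Y)$. So the sets $U(Y)$ cover the set $U$ of Lemma \ref{partition}.

Let $u\in U(Y)$, and take $x\in C^\circ(Y)$ and $y\notin C^\circ(Y)$ within $s$ of $u$. Either $y$ is within $t$ of $p_Y$, or $y\notin C(Y)$ and Lemma \ref{cones}(c) applies. In both cases $u$ is within $2t$ of a point of $\Omega\cap B(p_Y)$ of level $\hgt(Y)$ or $\hgt(Y)-1$. Hence the family $\{U(Y)\}$ has $\asdim\le n-1$, and $|\ell(u)-\hgt(Y)|\le t'$.

Sets $U(Y)$ of different heights are $r$-disjoint, because their levels differ by at least $J-2t'>t$. Those of equal height are $r$-disjoint because the sets $C^\circ(Y)$ are $R$-disjoint. Thus $U$ is a union of $n$ sets with uniformly bounded $r$-components. By Lemma \ref{partition}, $\Omega$ is a union of $n+1$ such sets. Since $r$ was arbitrary, $\asdim\bar G\le n$. \qed

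\subsection{Applications of Theorem \ref{core}}\label{appl}

\begin{proof}[Proof of Corollary \ref{sq}]
The quotient of $G$ by its maximal finite normal subgroup is coarsely equivalent to $G$ and is acylindrically hyperbolic \cite[Section 5]{Hull}. So we may assume that this subgroup is trivial. Let $a_1,\dots,a_k$ generate $A'=A*\mathbb Z$, and let $F$ be free of rank $2$. By Theorem \ref{dgo}(a), there is a free subgroup $H=F*F(z_1,\dots,z_k)\h G$.

Given $w_1,\dots,w_k\in F$, map $H$ onto $A'*F$ by the identity on $F$ and $z_i\mapsto a_iw_i$. The kernel $N$ lies in the kernel of the retraction $H\to F$, $z_i\mapsto w_i$. Since $F$ satisfies no mixed identities, the $w_i$ can be chosen so that $N$ avoids any given finite subset of $H\setminus\{1\}$.

Put $G_1=G/\ncl N$. By Theorem \ref{dgo}(b) and transitivity, $\{A',F\}\h G_1$. In particular $G_1$ is acylindrically hyperbolic. As $\asdim(A'*F)=\max\{\asdim A,1\}$ \cite{BDK}, Theorem \ref{main}(a) gives the bound. For the last assertion, take $A=\mathbb Z^d$.
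\end{proof}

To pass to a limit, we use the freedom in the choice of transversals.

\begin{lem}\label{random}
Let $\langle u\rangle\h G$ be infinite cyclic, let $S\subset G$ be finite, and let $\delta>0$. For all large $n$, the quotient map $G\to\bar G=G/\ncl{u^n}$ has a random set-theoretic section $\sigma$ such that
$$\mathbb P\big[\sigma(\bar x\bar g)=\sigma(\bar x)g\big]\ge1-\delta\qquad\text{for all }\bar x\in\bar G,\ g\in S.$$
\end{lem}

\begin{proof}
Here $V=G$. Identify each coset $Y$ with $\mathbb Z$ by $j\mapsto pu^j$, for a fixed $p\in\pi_Y(o)$. Then $N_Y$ acts by translations in $n\mathbb Z$. Choose an integer $M$ which bounds, for all $x\in G$ and $g\in S$, both the numbers $d_W(x,xg)$ and the number of $W$ with $d_W(x,xg)>\theta$. Choose an integer $b$ such that points at $\rho_Y$-distance at most $M+4\kappa$ have coordinates differing by at most $b$. Neither $M$ nor $b$ depends on $n$.

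Choose integers $\tau_Y\in[n/3,2n/3]$ independently and uniformly, and let
$$T_Y=\{a\mid\tau_Y-n<\min a\le\tau_Y\}.$$
For large $n$ the filling is deep and these transversals are admissible. Let $x=\sigma(\bar x)$ be the reduced representative of $\bar x$. By Proposition \ref{fund}, it suffices to bound the probability that $xg$ is not reduced.

Suppose $\pi_Y(xg)\notin T_Y$. Then $d_Y(o,xg)>M+4\kappa$, so $Y\in[o,x]$. As $\pi_Y(xg)\ne\pi_Y(x)$, Lemma \ref{order}(c) shows that $Y$ is among the last $M+1$ cosets of $[o,x]$. Moreover $\min\pi_Y(x)$ is within $b$ of $\tau_Y$ modulo $n$.

Fix a representative $x'$ of $\bar x$ with $(o,x')$ taut, for instance the one given by minimal transversals. By Corollary \ref{taut}, $x$ is obtained from $x'$ by successive mild rotations at the cosets $Y_1<\dots<Y_\ell$ of $[o,x]$, and $\ell$ is not random. The coset $Y_j$ and the residue of $\min\pi_{Y_j}(x)$ modulo $n$ are determined by $\tau_{Y_1},\dots,\tau_{Y_{j-1}}$. Conditionally on these, $\tau_{Y_j}$ is uniform on at least $n/4$ values. So the probability in question is at most $4(M+1)(2b+1)/n$.
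\end{proof}

\begin{lem}\label{element}
Suppose $\{A',F\}\h\Gamma$, where $A'$ is infinite and $F$ is free of rank $2$. Let $1\ne L\lhd\Gamma$ and $x\in\Gamma\setminus L$. Then there is $u\in Lx$ of infinite order with $\{A',F,\langle u\rangle\}\h\Gamma$.
\end{lem}

\begin{proof}
By Theorem \ref{dgo}(a), $\Gamma$ has no non-trivial finite normal subgroups. By \cite[Theorem 5.4 and Lemma 5.12]{Osi16}, the relative generating set for $\{A',F\}$ can be chosen so that the action on the relative Cayley graph is acylindrical and non-elementary. Write $E(v)$ for the maximal virtually cyclic subgroup containing a loxodromic element $v$.

The subgroup $L$ is non-elementary and normalizes no non-trivial finite subgroup \cite[Lemma 2.9]{MSV}. So it contains a loxodromic $v$ with $E(v)=\langle v\rangle$ \cite[Lemma 5.6]{Hull}. For such $v$ and any $x\notin E(v)$, the element $u=v^kx$ is loxodromic with $E(u)=\langle u\rangle$ for all large $k$ \cite[Section 5]{AMS}. Finally, if $u$ is a loxodromic WPD element for the relative Cayley graph of a hyperbolically embedded collection, then the collection remains hyperbolically embedded when $E(u)$ is added to it \cite[Section 3]{AMS}.
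\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Let $\PP$ be exactness or coarse embeddability. By a \emph{kernel} we mean a real positive definite kernel which equals $1$ on the diagonal. We use the standard criterion (see \cite{Gue}): a countable group is coarsely embeddable if and only if, for each $i\ge1$, there are a kernel $k_i$ and a non-increasing function $\eta_i$ tending to $0$ such that
\begin{equation}\label{kernel}
\inf_{x,\ |g|\le i}k_i(x,xg)\ge1-1/i,\qquad|k_i(x,y)|\le\eta_i(|x^{-1}y|).
\end{equation}
It is exact if and only if each $\eta_i$ can be chosen to vanish eventually.

The group $A$ embeds in a finitely generated HNN extension of $A*F_2$, and $\PP$ is preserved by free products and HNN extensions \cite{Gue}. So we may assume that $A$ is finitely generated. Let $G_1$ be as in the proof of Corollary \ref{sq}. It has $\PP$ by Theorem \ref{main}(c).

We construct successive quotients $G_1\to G_2\to\cdots$, each with the quotient length function. We require that $A'$ and $F$ embed in $G_j$, that $\{A',F\}\h G_j$, and that $G_j$ has $\PP$. We also require kernels $k_{i,j}$ on $G_j$, for $i\le j$, which satisfy (\ref{kernel}) with the first inequality strict and with $\eta_i$ independent of $j$.

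At each step we take $u$ with $\{A',F,\langle u\rangle\}\h G_j$ and put $G_{j+1}=G_j/\ncl{u^n}$, where $n$ is a large prime not used before. The requirements on the group hold by Theorems \ref{dgo}(b) and \ref{main}(c). Apply Lemma \ref{random} with $S$ the ball of radius $j$, and put
$$k_{i,j+1}(\bar x,\bar y)=\mathbb E\,k_{i,j}(\sigma(\bar x),\sigma(\bar y))\qquad(i\le j).$$
This is a kernel. The second inequality in (\ref{kernel}) persists because a section does not decrease distances. The infimum in the first drops by at most $2\delta$, so that inequality remains strict if $\delta$ is small. Since $G_{j+1}$ has $\PP$, we can also choose $k_{j+1,j+1}$ and $\eta_{j+1}$.

To choose the elements $u$, enumerate the pairs $(g,x)\in G_1\times G_1$ and devote two steps to each. Let $L$ be the normal closure of $g$ in the current group. If $L=1$ or $x\in L$, leave the group and the existing kernels unchanged at this step. Otherwise take $u\in Lx$ from Lemma \ref{element}. If both steps are fillings, then the order of $x$ modulo $\ncl g$ divides two different primes. So in all cases, after the two steps we have $g=1$ or $x\in\ncl g$.

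The direct limit $Q$ is therefore simple, and it contains the infinite group $A'\ge A$. Fix $i$, pull the kernels $k_{i,j}$ back to $G_1$, and take a pointwise limit along a subsequence of indices $j$. The limit descends to a kernel on $Q$. It satisfies (\ref{kernel}), because lengths in $Q$ are at most lengths in $G_j$, and the ball of radius $i$ in $Q$ is the image of the ball of radius $i$ in $G_1$. Hence $Q$ has $\PP$.
\end{proof}

\end{document}
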